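\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{question}[proposition]{Question}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}

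\title{Lee classes of cables and the failure of the cabling formula for the Rasmussen invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For each $p\geq 1$ we define a concordance homomorphism $s_p$ from the divisibility of the reduced Lee class of the $p$-parallel of a knot. The invariant $s_1$ is Rasmussen's $s$, each $s_p/p$ is slice-torus, and $s_p$ determines $s$ on every satellite of winding number $p$ up to a bounded error. Our main result is that $s,s_p,s_{p^2},\ldots$ are linearly independent for every $p\geq 2$. Hence the cabling formula for the $\tau$-invariant has no analogue for $s$, even approximately: the Rasmussen invariants of a knot and of its $(p,1)$-, \dots, $(p^m,1)$-cables can be prescribed freely up to a bounded error.
\end{abstract}

\section{Introduction}

Rasmussen's invariant $s$ \cite{Ras} and twice the Ozsv\'ath--Szab\'o invariant $\tau$ \cite{OS} are the prototypes of a \emph{slice-torus invariant} \cite{Liv,Lew}. This is a real valued homomorphism on the smooth concordance group that is bounded by twice the slice genus $g_4$ and attains this bound on positive torus knots. Much of the usefulness of $\tau$ comes from its behavior under cabling. Hedden \cite{Hed} and Van Cott \cite{VC} proved that $\phi=2\tau$ satisfies
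\begin{equation}\label{eq:cabling}
p\,\phi(K)+(p-1)(q-1)\leq \phi(K_{p,q})\leq p\,\phi(K)+(p-1)(q+1),
\end{equation}
where $K_{p,q}$ is the $(p,q)$-cable of $K$, and Hom \cite{Hom} found the exact value.

To our knowledge it has remained open whether $s$ satisfies \eqref{eq:cabling}, even with a larger error term. Van Cott showed that $s(K_{p,q})-(p-1)q$ varies by at most $2(p-1)$ with $q$ (see \cite{Bhu} for cable links), but this does not compare it with $s(K)$. Lewark and Zibrowius \cite{LZ} gave formulas for patterns of wrapping number two. They showed that $s^{\mathbb F_2}$ of a Whitehead double is not determined by $s^{\mathbb F_2}$ of the companion, although there the discrepancy is necessarily bounded. We show that the answer for cables is negative in a strong sense.

Our starting point is the description of $s$ by Sano and Sato \cite{SS} through the divisibility of the reduced Lee class. They look for new slice-torus invariants by varying the coefficient ring. We keep the coefficients $\QQ[H]$ and vary the number $p$ of parallel strands, called the \emph{color}, in the spirit of \cite{BW}. Throughout, $s$ is the invariant over $\QQ$, and subscripts denote colors, not characteristics.

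\begin{theorem}\label{thm:1}
Let $D$ be a diagram of a knot $K$, with writhe $w(D)$ and $r(D)$ Seifert circles, and let $d_p(D)$ be the $H$-divisibility of the reduced Lee class of its $p$-parallel. Then
\[
s_p(K)=2d_p(D)+p\,(w(D)-r(D)+1)
\]
is a knot invariant, $s_1=s$, and $s_p/p$ is slice-torus. For $q$ coprime to $p$,
\[
s_p(K)+(p-1)(q-1)\leq s(K_{p,q})\leq s_p(K)+(p-1)(q+1).
\]
\end{theorem}

So \eqref{eq:cabling} holds for $s$ if and only if $s_p=p\,s$. The heart of the paper is that large colors see more than any given set of small colors.

\begin{theorem}\label{thm:2}
For every $p_0\geq1$ there is $L$ such that, for every $p\geq L$, some knot $K$ satisfies
\[
s_i(K)=2i\,g_4(K)\quad(1\leq i\leq p_0),\qquad s_p(K)<2p\,g_4(K).
\]
\end{theorem}

\begin{theorem}\label{thm:3}
For every $p\geq2$ the homomorphisms $s,s_p,s_{p^2},\ldots$ are linearly independent. Thus for each $m$ there is a constant $C$ such that every point of $\RR^{m+1}$ lies within distance $C$ of
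\[
\bigl(s(K),\ s(K_{p,1}),\ \ldots,\ s(K_{p^m,1})\bigr)
\]
for some knot $K$.
\end{theorem}

For $\tau$ the corresponding points stay near a single line. Theorem \ref{thm:3} also shows that rational Khovanov homology alone gives infinitely many independent slice-torus invariants.

\begin{corollary}\label{cor:sat}
Let $P$ be a pattern of winding number $w$. Then $s(P(K))-|w|\,s(K)$ is bounded in $K$ if and only if $|w|\leq1$. If $|w|\geq2$, then $s(P(K))$ is unbounded above and below on knots with $s(K)=0$.
\end{corollary}

The knots of Theorem \ref{thm:2} are obtained from a sum of trefoils by twisting bundles of bands of a Seifert surface. We show that each band carries a Hankel matrix of parameters, of rank at most the color, and that a bundle carries the sum of the matrices of its bands. A twist of the bundle affects the Lee class through the leading minors of this sum. Small colors can only test polynomial conditions of bounded degree on the bundles. We choose bundles that look generic to all such tests, although in large color their matrices can all have low rank at once. The resulting knots are very large, and the amount of twisting is not made explicit.

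Several tools come from earlier work. Eigenmaps of the full twist are due to Elias and Hogancamp \cite{EH}, and we think of them as projective coordinates following \cite{GNR}. Their existence is deduced from Ren's results on torus links \cite{Ren}, from which Ren and Willis \cite{RW} built their blow-up maps. We evaluate them using the curved deformation of \cite{BS,GH,San}. The behavior of high powers of the twist goes back to Rozansky \cite{Roz}; see also \cite{MMSW}. Beyond the basic theory, Ren's result (Proposition \ref{prop:ren}) is the only one we use without proof.

Section \ref{sec:prelim} fixes conventions, and Section \ref{sec:sp} proves Theorem \ref{thm:1}. Section \ref{sec:twist} studies a single full twist. Section \ref{sec:bands} treats twisted bands, giving an obstruction in large color and a construction in small color. Section \ref{sec:proofs} combines the two.

\section{Khovanov homology of tangles}\label{sec:prelim}

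\subsection{Complexes and Lee classes}

Put $R=\QQ[H]$ and $A=R[X]/(X^2-HX)$, where $H$, $1\in A$ and $X\in A$ have quantum degrees $-2$, $1$ and $-1$. We use Bar-Natan's category of flat tangles and dotted cobordisms for this Frobenius algebra \cite{BN}. Let $C(T)$ be the complex of an oriented tangle $T$. Shifts $[h]\{q\}$ raise the homological and quantum degrees, and $\cH$ denotes homology.

We write $\otimes$ for stacking, with the left factor on top, $\sqcup$ for juxtaposition, and $\I$ for the identity tangle. A \emph{cup} is a flat tangle from $n-2$ to $n$ points with one arc joining adjacent top endpoints and otherwise vertical strands. The \emph{through-degree} of a flat tangle is the number of arcs from bottom to top. It cannot increase under stacking. For flat tangles with $2n$ endpoints, $\Hom(D,D')\cong A^{\otimes c}\{-n\}$, where $c$ is the number of circles formed by gluing $D$ to $D'$. The complex of maps is $\Hom^\bullet$, and its homology is $\Hom^{h,q}$. A \emph{morphism} is a homotopy class of homogeneous chain maps. We omit the degree shifts in its cone.

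Let $x_i$ be the dot at the $i$-th top endpoint. Put $X_i=x_i$ for odd $i$ and $X_i=H-x_i$ for even $i$. Define $x_i',X_i'$ at the bottom likewise. We recall the following from \cite{Lee,Ras,BNM}.

After inverting $H$ and splitting idempotents, $C(T)$ is equivalent to a direct sum with zero differential, having one summand for each orientation of $T$. The summand is the oriented resolution with an idempotent $X/H$ or $1-X/H$ on each component. It has endomorphism ring $R[H^{-1}]$, and up to shift it depends only on the orientation at the endpoints. The summands are distinguished by the eigenvalues of dots: $X_i$ acts as $0$ on an upward strand and as $H$ on a downward one. For $o\in\{\uparrow,\downarrow\}^n$, let $\pi_o$ be the corresponding projector, and write $Y\pi_o$ for $Y\otimes\I\pi_o$.

For a link, the summands are spanned by the Lee classes. A saddle sends a Lee class to a unit multiple of the corresponding Lee class if it respects the orientation, and to zero otherwise.

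\subsection{Curved complexes}

Let $B$ be a polynomial ring over $R$ in variables of bidegree $(2,2)$. Label the top endpoints by $y_i$ and the bottom ones by $y_i'$, each label being a variable or $0$.

\begin{definition}
A \emph{curved complex} is a finite sum of shifted flat tangles with an endomorphism $\delta$ of bidegree $(1,0)$, with coefficients in $B$, such that
\[
\delta^2=\sum y_iX_i-\sum y_i'X_i'+\omega\qquad\text{for some }\omega\in B.
\]
\end{definition}

Maps between curved complexes with the same labels and the same $\omega$ form an ordinary complex, so homotopies and cones make sense. Curved complexes can be stacked when the labels match.

Consider a tangle built from braids and cups, with labels constant along strands. The complex of a crossing $\sigma_i^{\pm1}$ is a saddle between $\I$ and the turnback diagram $e_i$. Add to its differential the reverse saddle multiplied by $\eta=(-1)^{i+1}(y_i-y_{i+1})$. Two saddles compose to $x_i+x_{i+1}-H$ on $\I$ and to $x_i+x_i'-H$ on $e_i$, so this is a curved complex with $\omega=0$. A cup labeled $y$ has $\delta=0$ and $\omega=-yH$. Stacking these gives a curved complex, which we denote by the same symbol as the tangle. Setting the labels to zero recovers $C(T)$.

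\begin{lemma}\label{lem:minimal}
If a curved complex becomes contractible, or equivalent to a single flat tangle without circles, at $H=y=0$, then it has the same property itself.
\end{lemma}

\begin{proof}
Delooping and Gaussian elimination \cite{BN2} remain valid, since $\delta^2$ commutes with all maps. Apply them until no circles and no invertible entries remain. We call the result a \emph{minimal model}. Its reduction at $H=y=0$ is a minimal complex, and minimal complexes are unique up to isomorphism. So it has no term, or a single term, and then $\delta=0$ by parity.
\end{proof}

In particular braids are invertible. Multiplying by inverse braids shows that an isotopy $\beta\otimes E\simeq E\otimes\beta'$, with $\beta,\beta'$ braids and $E$ a braid stacked on cups, gives an equivalence of curved complexes.

The decomposition by orientations also holds for these curved complexes. Indeed $\sigma_i^{\pm1}\pi_o$ has the single term $\I\pi_o$ when $o_i=o_{i+1}$. Otherwise $\I\pi_o$ cancels one of the two summands of $e_i\pi_o$. In both cases one object remains, and it does not depend on the labels.

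\section{The invariant $s_p$}\label{sec:sp}

\subsection{Reduced complexes}

\begin{definition}
For a flat $(n,n)$-tangle $D$, let $\Phi(D)$ be the quotient of $\Hom(\I,D)$ by the images of $X_1,\ldots,X_n$ and by all maps that factor through diagrams of through-degree less than $n$.
\end{definition}

An endomorphism of $\I$ factoring through such a diagram is killed by some $X_i+X_{i+1}-H$. Its image in $A^{\otimes n}/(X_1,\ldots,X_n)=R$ is thus killed by $H$, hence zero. Therefore $\Phi(\I)=R$, each circle contributes a factor $A$, and $\Phi$ vanishes in smaller through-degree. It follows that the natural map $\Phi(D)\otimes_R\Phi(D')\to\Phi(D\otimes D')$ is an isomorphism.

Call an oriented $(n,n)$-tangle \emph{upward} if all its arcs run from bottom to top. Closed components are allowed, and links are the case $n=0$.

\begin{definition}
For an upward tangle $T$, let $\nu(T)$ be the largest quantum degree of a homogeneous class in $\cH\Phi(C(T))$ which, after inverting $H$, has non-zero component in the summand of the given orientation.
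\end{definition}

\begin{lemma}\label{lem:nu}
\begin{enumerate}
\item $\nu(T\otimes T')=\nu(T)+\nu(T')$, and $\nu$ of a braid is its writhe.
\item The closure of an upward $(n,n)$-tangle satisfies $\nu(\widehat T)\leq\nu(T)+n$.
\item An oriented saddle changes $\nu$ of a link by at most $1$.
\item $\nu(K)=s(K)+1$ for a knot $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) follows from the K\"unneth theorem modulo torsion, and from $\Phi(C(\sigma_i^{\pm1}))=R\{\pm1\}$. For (2), the quotient map $C(\widehat T)=\Hom^\bullet(\I,C(T))\{n\}\to\Phi(C(T))\{n\}$ becomes the projection to $X_1=\cdots=X_n=0$ after inverting $H$. (3) holds because a saddle has degree $-1$. For (4), $s+1$ is the top degree of a non-torsion class \cite{Ras,MTV}, and the symmetry $X\mapsto H-X$ exchanges the two Lee classes up to sign.
\end{proof}

\subsection{Definition and properties of $s_p$}

\begin{definition}
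Let $T_K^p$ be the $0$-framed $p$-parallel of the long knot of $K$. Define $s_p(K)=\nu(T_K^p)$.
\end{definition}

The module $\cH\Phi(C(T_K^p))/\mathrm{Tor}$ has rank one, and $s_p(K)$ is the degree of its generator. Given a diagram $D$, cut it open along an outer arc and take the blackboard $p$-parallel. Its \emph{reduced Lee class} is the oriented resolution with the usual labels $X$ and $X-H$ on the closed circles. Let $d_p(D)$ be the largest $k$ such that this class is divisible by $H^k$ modulo torsion. For $p=1$ this is the definition in \cite{SS}.

\begin{proof}[Proof of Theorem \ref{thm:1}]
The reduced Lee class has degree $p^2w-p(r-1)$. Correcting the framing adds a braid of writhe $-p(p-1)w$. This gives the formula for $s_p$.

The cable $K_{p,q}$ is the closure of $T_K^p\otimes(\sigma_1\cdots\sigma_{p-1})^q$. So Lemma \ref{lem:nu} gives $s(K_{p,q})+1\leq s_p(K)+(p-1)q+p$, which is the upper bound. Mirroring transposes the delooped complex, hence dualizes $\Phi(C(T^p_K))$ and changes the sign of $s_p$. The lower bound follows, and $p=1$ gives $s_1=s$.

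By Lemma \ref{lem:nu}(1), $s_p$ is additive, so $s_p(K)=\lim_n s((\#^nK)_{p,1})/n$. Since $g_4(J_{p,1})\leq p\,g_4(J)$, we get $|s_p|\leq2p\,g_4$, and so $s_p$ is a concordance homomorphism. For a positive torus knot, $d_p\geq0$ forces equality.
\end{proof}

\section{Full twists}\label{sec:twist}

Let $F_m$ be the curved complex of the left-handed full twist on $2m$ strands, with $m$ strands oriented each way. It does not depend on which strands point up. Put
\[
\bd_j=(2j^2,\,2j^2+2j).
\]
The identity tangle occurs once in the cube of $F_m$, as the terminal vertex, in bidegree $\bd_m$. If $o$ has $m+j$ upward entries, then $F_m\pi_o$ is equivalent to $\I\pi_o$ placed in homological degree $2j^2$.

\subsection{Eigenmaps}

\begin{proposition}[{\cite[Theorem 2.1, Corollary 2.2]{Ren}}]\label{prop:ren}
At $H=y=0$ the following hold.
\begin{enumerate}
\item $\Hom^{h,q}(\I,F_m)=0$ unless $0\leq h\leq2m^2$ and $q\leq2\lfloor h/2\rfloor+2\lfloor\sqrt{h/2}\rfloor$.
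\item $\Hom^{\bd_j}(\I,F_m)$ is one-dimensional for $0\leq j\leq m$.
\item For $j<m$, its generator stays non-zero when stacked on a cup.
\end{enumerate}
\end{proposition}

To translate from \cite{Ren}, note that $\Hom^{h,q}(\I,F_m)$ is dual to $\mathit{Kh}^{2m^2-h,\,6m^2-2m-q}$ of the torus link $T(2m,2m)$. Stacking on a cup is dual to Ren's saddle from $T(2m-2,2m-2)\sqcup U$.

\begin{lemma}\label{lem:unique}
For any labels and any $c\geq0$, the homology of $A\{-1\}^{\otimes c}\otimes_R\Hom^\bullet(\I,F_m)$ in bidegree $\bd_j$ is unchanged by setting $H=y=0$. It is one-dimensional for $j\leq m$ and zero for $j>m$.
\end{lemma}

\begin{proof}
A minimal model is spanned by products of a class from Proposition \ref{prop:ren}, $a$ factors $H$ or $X$, and $b$ variables. Its differential has coefficients in $(H,y)$. In bidegree $(h,2j^2+2j)$ such a product requires
\[
j^2+j+a\leq\lfloor h/2\rfloor+\lfloor\sqrt{h/2-b}\rfloor .
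\]
This is impossible for $h=2j^2-1$, and it forces $a=b=0$ for $h=2j^2$ and $h=2j^2+1$. So the differentials into and out of bidegree $\bd_j$ vanish.
\end{proof}

\begin{definition}
For $0\leq j\leq m$, the \emph{eigenmap} $\alpha_j\colon\I\to F_m$ is a generator in bidegree $\bd_j$. We choose it for independent labels and specialize to other labels.
\end{definition}

\begin{lemma}\label{lem:cap}
Let $E$ be a braid stacked on a cup. Under $F_m\otimes E\simeq E\otimes F_{m-1}$ we have $\alpha_m\otimes E=0$, and $\alpha_j\otimes E=c_j\,E\otimes\alpha_j$ with $c_j\in\QQ^\times$ for $j<m$.
\end{lemma}

\begin{proof}
We have $\Hom^\bullet(E,E\otimes F_{m-1})\simeq A\{-1\}\otimes\Hom^\bullet(\I,F_{m-1})$. So Lemma \ref{lem:unique} gives everything except $c_j\neq0$, which holds for a cup by Proposition \ref{prop:ren}(3). For a braid $\beta$, both $\alpha_j\otimes\beta$ and $\beta\otimes\alpha_j$ generate the same line under $F_m\otimes\beta\simeq\beta\otimes F_m$. Thus $c_j\neq0$ for one cup implies it for every $E$.
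\end{proof}

\begin{corollary}\label{cor:koszul}
\begin{enumerate}
\item With zero labels, $\alpha_0\otimes D$ is an equivalence if $D$ has through-degree zero.
\item For any labels and any $N_j\geq1$, the complex $\Cone(\alpha_0^{\otimes N_0})\otimes\cdots\otimes\Cone(\alpha_m^{\otimes N_m})$ is contractible.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma \ref{lem:minimal} we may set $H=y=0$. Write a diagram of through-degree $2j$ as $D=D_1\otimes D_2$, where $D_1$ is a product of cups from $2j$ points. By Lemma \ref{lem:cap},
\[
\Cone(\alpha_j)\otimes D\simeq D_1\otimes\Cone(\alpha_j\colon\I\to F_j)\otimes D_2.
\]
By uniqueness the last map is a non-zero multiple of the inclusion of the terminal vertex. So this complex is equivalent to one of through-degree less than $2j$, and is contractible for $j=0$. The same holds for $\Cone(\alpha_j^{\otimes N})$, which is an iterated extension of the complexes $F_m^i\otimes\Cone(\alpha_j)$. Apply this for $j=m,m-1,\ldots,0$.
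\end{proof}

\subsection{Action on Lee classes}

Let $o$ have $m$ entries of each kind, and let the labels be independent. Define polynomials $\theta_i$ and the Hankel determinants $\Theta_j$ by
\[
\frac{\prod_{o_i=\downarrow}(1-y_iz)}{\prod_{o_i=\uparrow}(1-y_iz)}=1+\sum_{i\geq1}\theta_iz^i,\qquad
\Theta_j=\det(\theta_{a+b-1})_{1\leq a,b\leq j}.
\]
Then $\Theta_j$ has degree $j^2$. Call a hyperplane $y_i=y_{i'}$ with $o_i\neq o_{i'}$ a \emph{wall}. There are $m^2$ walls, and on each of them $\Theta_j$ restricts to the same polynomial in the remaining $2m-2$ labels. On a wall the $\theta_i$ satisfy a recurrence of order $m-1$, so $\Theta_m$ vanishes there. Setting the upward labels to zero shows $\Theta_m\neq0$. Hence $\Theta_j\neq0$ for all $j\leq m$.

\begin{proposition}\label{prop:hankel}
After inverting $H$, the map $\alpha_0\pi_o$ is an equivalence, and
\[
\alpha_j\pi_o=c\,H^{-j}\Theta_j\cdot\alpha_0\pi_o\qquad\text{for some }c\in\QQ^\times .
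\]
\end{proposition}

\begin{proof}
Since $F_m\pi_o\simeq\I\pi_o$, the map $\alpha_0\pi_o$ is a rational multiple of a power of $H$. It is non-zero by Corollary \ref{cor:koszul}(1), applied to a crossingless matching compatible with $o$. By degree, $\alpha_j\pi_o=H^{-j}\ell_j\cdot\alpha_0\pi_o$ for a polynomial $\ell_j(y)$ of degree $j^2$. By Lemma \ref{lem:cap}, $\ell_m$ vanishes on each wall. For $j<m$, the restriction of $\ell_j$ to a wall is a non-zero multiple of the polynomial $\ell_j$ for $m-1$.

Both $\ell_m$ and $\Theta_m$ are thus multiples of the product of the equations of the walls. To see $\ell_m\neq0$, consider the chain map $\sigma_i\to\sigma_i^{-1}$ that is $1$ on $\I$ and $\eta$ on $e_i$. Applying it to the positive half twist $\Delta$ gives a morphism $\I\simeq\Delta\otimes\Delta^{-1}\to F_m$ of bidegree $\bd_m$. It is a multiple of $\alpha_m$, and it is an equivalence once the differences of labels are inverted. So $\ell_m\neq0$.

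For $0<j<m$ we use induction on $m$. On each wall $\ell_j=c_{ii'}\Theta_j$ with $c_{ii'}\in\QQ^\times$. Two walls sharing an index meet in a subspace on which $\Theta_j\neq0$. So all the $c_{ii'}$ equal one constant $c$. Now $\ell_j-c\,\Theta_j$ vanishes on $m^2>j^2$ hyperplanes, and is therefore zero.
\end{proof}

\subsection{High powers}

In this subsection the labels are zero.

\begin{lemma}\label{lem:powers}
For $f\geq1$, $F_m^f$ is equivalent to a complex in homological degrees $\geq0$ whose terms of positive through-degree lie in degrees $\geq2(f-m+1)$.
\end{lemma}

\begin{proof}
First set $H=0$. For every flat $D$, $\Hom^\bullet(D,F_m)$ has no homology in negative degrees. For $D=\I$ this is Proposition \ref{prop:ren}. Otherwise, view it as the complex of a closure and pull a cup through the twist, which reduces $m$.

Let $D$ be a summand of the lowest term of the minimal model of $F_m$. The endomorphism of $D$ with a dot on every arc has the least quantum degree of any map between diagrams without circles. So it is killed by the differential, and gives a non-zero class in $\Hom(D,F_m)$. Hence the minimal model lies in degrees $\geq0$. The same is then true over $R$.

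If $D=D_1\otimes D_2$ has through-degree $2j>0$ as above, then $F_m\otimes D\simeq D_1\otimes F_j\otimes D_2$. Use the minimal model for $F_j$. Each resulting term has smaller through-degree or has degree $2j^2\geq2$. The through-degree can drop at most $m-1$ times while staying positive, so the claim follows by applying $F_m$ repeatedly.
\end{proof}

\begin{lemma}\label{lem:degree0}
At $H=0$ and for $f\geq m$, the space $\bigoplus_{q\geq0}\Hom^{0,q}(\I,F_m^f)$ is spanned by $\alpha_0^{\otimes f}$.
\end{lemma}

\begin{proof}
Let $g$ be such a morphism. For each crossingless matching $c$, Corollary \ref{cor:koszul}(1) gives $g\otimes c=(\alpha_0^{\otimes f}\otimes c)\circ g_c$ with $g_c\in\Hom(c,c)$ natural in $c$. Then $g_c=0$ if $q>0$, and $g_c$ is a scalar independent of $c$ if $q=0$. After subtracting a multiple of $\alpha_0^{\otimes f}$, every $g\otimes c$ is null-homotopic. In the model of Lemma \ref{lem:powers} there is no term of degree $-1$, so $g\otimes c=0$ exactly. The components of $g$ are maps $\I\to c'\otimes\bar c$, where $\bar c$ is $c$ upside down. By adjunction these are recovered from $g\otimes c$. So $g=0$.
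\end{proof}

\section{Twisted bands}\label{sec:bands}

\subsection{Setup}

Take $d$ vertical bands. For a non-empty $S\subset\{1,\ldots,d\}$, let $\tau_S$ be the framed pure braid that brings the bands of $S$ in front of the others, gives them a joint left-handed full twist, and puts them back. Erasing the bands outside a set $I$ turns $\tau_S$ into $\tau_{S\cap I}$.

Fix a color $p$. Replace each band by $2p$ parallel strands, the left $p$ pointing up and the right $p$ down, and call this orientation $o$. Then $\tau_S$ gives a curved complex $F_S$, which is a conjugate of $F_{p|S|}\sqcup\I$ by a braid. Conjugation gives eigenmaps $\alpha_{S,j}\colon\I\to F_S$ for $0\leq j\leq p|S|$. We scale them so that
\begin{equation}\label{eq:lambda}
\alpha_{S,j}\pi_o=\lambda_{S,j}\,\alpha_{S,0}\pi_o,\qquad\lambda_{S,j}=H^{-j}\Theta_j(\text{labels of the bands in }S).
\end{equation}
Put $G=F_{\{1\}}\otimes\cdots\otimes F_{\{d\}}=F_p\sqcup\cdots\sqcup F_p$, and let $u_f\colon\I\to G^f$ be the product of the maps $\alpha_{\{a\},0}^{\otimes f}$.

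\begin{lemma}\label{lem:commute}
$F_S\otimes\alpha_{S,j}=\alpha_{S,j}\otimes F_S$. Hence $\alpha_{S,i}\otimes\alpha_{S,j}=\alpha_{S,j}\otimes\alpha_{S,i}$.
\end{lemma}

\begin{proof}
By invertibility of $F_S$ and Lemma \ref{lem:unique}, the two morphisms are proportional. Precomposing either with $\alpha_{S,j}$ gives $\alpha_{S,j}^{\otimes2}$, which is non-zero for independent labels by \eqref{eq:lambda}. So the factor is $1$. Precomposing with $\alpha_{S,i}$ gives the second claim.
\end{proof}

\begin{lemma}\label{lem:stable}
Let the labels be zero, and let $W$ be a tensor product of maps $\alpha_{S,0}$. For every $h$ and all large $f$, $\Cone(W)\otimes G^f$ is equivalent to a complex in homological degrees $>h$.
\end{lemma}

\begin{proof}
Let $D=D_1\sqcup\cdots\sqcup D_d$, with each $D_a$ of through-degree zero. A braid of bands takes $D$ to a diagram of the same kind. So $\Cone(W)\otimes D\simeq0$ by Corollary \ref{cor:koszul}(1). By Lemma \ref{lem:powers}, all other terms of $G^f$ can be placed in degrees $\geq2(f-p+1)$.
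\end{proof}

A \emph{word} is a list $S_1,\ldots,S_r$ of non-empty subsets, with repetitions allowed, that ends with $\{1\},\ldots,\{d\}$. For $\bn\in\ZZ^r$ put
\[
Y_\bn=F_{S_1}^{n_1}\otimes\cdots\otimes F_{S_r}^{n_r}.
\]
Fix equivalences $F_S\otimes F_S^n\simeq F_S^{n+1}$ for $n<0$. Let $a_{i,j}$ be the operator that inserts $\alpha_{S_i,j}$ on top of the $i$-th factor. These operators commute by Lemma \ref{lem:commute}, and we put $\cR=R[a_{i,j}]$. Write $a^\bn=\prod_i a_{i,0}^{n_i}$. Let $\one$ be the vector with $1$ in the last $d$ places and $0$ elsewhere, so that $Y_{\bn+f\one}=Y_\bn\otimes G^f$ for $\bn\geq0$.

\subsection{The module of twisted tangles}

Let $b$ be the braid that moves the downward strands of each band to the right, over the upward strands of the later bands. Let $\tr$ close up the rightmost $pd$ strands. Define
\[
\Psi(Y)=\Phi\bigl(\tr(b\otimes Y\otimes b^{-1})\bigr)\{-pd\}.
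\]
For a pure braid $Y$ this is an ordinary complex of free $B$-modules, since $\tr$ and $\Phi$ kill the curvature. For a fixed word put $M_\bn=\cH\Psi(Y_\bn)$ and $M=\bigoplus_{\bn\geq0}M_\bn$. Let $\iota\in M_0$ be the class of bidegree $(0,0)$ that labels all closed circles by $1$.

After inverting $H$, the summand of $M_\bn$ for the orientation $o$ is free on the projection of $a^\bn\iota$, by Proposition \ref{prop:hankel}. Taking the coefficient gives a map
\begin{equation}\label{eq:eps}
\epsilon\colon M\to B[H^{-1}],\qquad\epsilon(\iota)=1,\qquad\epsilon(a_{i,j}z)=\lambda_{S_i,j}\,\epsilon(z).
\end{equation}

\begin{lemma}\label{lem:psi}
Let the labels be zero.
\begin{enumerate}
\item For $z\in M_\bn$ with $\bn\geq0$ and all large $f$, there is $e\in M_{f\one}$ with $a^{f\one}z=a^\bn e$.
\item If $P\in\cR$ kills $\iota$, then it kills $M_{f\one}$ for all $f\geq0$.
\item For $f\geq1$, the bidegree $(0,0)$ part of $M_{f\one}$ is spanned by $a^{f\one}\iota$.
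\end{enumerate}
\end{lemma}

\begin{proof}
(1) follows from Lemma \ref{lem:stable}.

(2) Saddles between the closing arcs give a natural map $\tr(Y)\otimes\tr(Y')\to\tr(Y\otimes Y')$. Since $\Phi$ and conjugation by $b$ respect $\otimes$, each $e\in\cH\Psi(G^f)$ gives maps $\cH\Psi(Y)\to\cH\Psi(Y\otimes G^f)$, natural in $Y$. They send $\iota$ to $e$, because births cancel the saddles. Apply naturality to the morphisms $\I\to Y_\bn$ given by the components of $P$.

(3) The bands of $\tr(b\otimes G^f\otimes b^{-1})$ lie in separate layers, so this tangle is isotopic to $d$ juxtaposed partial closures of $F_p^f$. By Lemma \ref{lem:powers}, $\Psi(G^f)$ has a model in degrees $\geq0$, so $\cH^0$ is torsion-free. Reversing $j$ closed strands of a band raises the homological degree of the Lee class by $2fj^2$. Hence $o$ is the only orientation in degree $0$, and $\epsilon$ is injective on $\cH^0$.
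\end{proof}

\begin{proposition}\label{prop:fg}
For any labels, $M$ is finitely generated over $\cR\otimes_RB$.
\end{proposition}

\begin{proof}
We prove this by induction on $r$, for any list of subsets, and with $Y_\bn$ replaced by $Q\otimes Y_\bn$ for any curved complex $Q$ with the same curvature as $\I$. Call this module $M(Q)$. The case $r=0$ is clear.

Put $Q_j=Q\otimes\Cone(\alpha_{S_1,0})\otimes\cdots\otimes\Cone(\alpha_{S_1,j-1})$. For the last value $j=p|S_1|+1$ we have $M(Q_j)=0$ by Corollary \ref{cor:koszul}(2). The exact sequence of the cone embeds the part of $M(Q_j)/a_{1,j}M(Q_j)$ with $n_1\geq1$ into $M(Q_{j+1})$. This embedding is linear, since by Lemma \ref{lem:commute} eigenmaps may also be inserted at the bottom of a factor. The part with $n_1=0$ is finitely generated by induction on $r$. The ring is Noetherian. So if $M(Q_{j+1})$ is finitely generated, then so is $M(Q_j)/a_{1,j}M(Q_j)$. By induction on $n_1$, lifts of its generators generate $M(Q_j)$. Now descend to $j=0$.
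\end{proof}

\subsection{An obstruction}

Introduce variables $v^a_i$ for $1\leq a\leq d$ and $1\leq i\leq p$. Put $v^S_i=\sum_{a\in S}v_i^a$, and $v^S_i=0$ for $i>p$. Define a ring homomorphism
\[
\chi\colon\cR\to\QQ[v],\qquad H\mapsto0,\qquad a_{i,j}\mapsto\det\bigl(v^{S_i}_{k+l-1}\bigr)_{1\leq k,l\leq j}.
\]
In particular $\chi(a_{i,0})=1$. The next proposition is about the ordinary complexes. Labels enter only in its proof.

\begin{proposition}\label{prop:ann}
Let the labels be zero. If $P\in\cR$ kills $\iota$, then $\chi(P)=0$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:psi}(1),(2) and Proposition \ref{prop:fg}, some $a^{f\one}P$ kills $M$. So we may assume $PM=0$.

Let $M^{(i)}$ be the module in which the first $i$ labels are independent variables and the others are zero. Then $M^{(i)}/y_iM^{(i)}$ embeds in $M^{(i-1)}$. By finite generation and the determinant trick, each element of $\Ann M^{(i-1)}$ has a power in $\Ann M^{(i)}+(y_i)$. Hence some power $P^N$ lies in $\Ann M^{(2pd)}+(y)$. Let $P(\lambda)$ be the result of substituting $\lambda_{S_i,j}$ for $a_{i,j}$. Acting on $\iota$ and applying \eqref{eq:eps}, we find
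\begin{equation}\label{eq:nil}
P(\lambda)^N\in(y)\cdot B[\lambda]\subset B[H^{-1}].
\end{equation}

Let $P^a_\uparrow(z)$ and $P^a_\downarrow(z)$ be the products of $1-y_iz$ over the upward and the downward strands of band $a$. Let $\cO$ be the quotient of $B[v]$ by the coefficients of the equations
\[
P^a_\downarrow(z)=P^a_\uparrow(z)+H\sum_{i=1}^pv_i^az^i\qquad(1\leq a\leq d).
\]
A polynomial ring is free over its symmetric polynomials. So $\cO$ is free over the polynomial ring in $H$, $v$ and the upward labels. Thus it has no $H$-torsion, and it embeds in $\cO[H^{-1}]=B[H^{-1}]$. Also $\cO/(H,y)=\QQ[v]$.

The coefficient of $z^i$ in $\prod_{a\in S}P_\downarrow^a/P_\uparrow^a$, for $i\geq1$, is $H$ times an element of $\cO$ congruent to $v_i^S$ modulo $(H,y)$. Hence $\lambda_{S_i,j}$ lies in $\cO$ and reduces to $\chi(a_{i,j})$. Now \eqref{eq:nil} gives $\chi(P)^N=0$.
\end{proof}

Fix a homomorphism $\rho\colon\QQ[v]\to\QQ[\zeta^{\pm1}]$, and put
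\[
\delta_i=\max_j\ \deg_\zeta\rho\chi(a_{i,j})\geq0 .
\]
Let $U_\bn$ be the upward tangle $\tr(b\otimes Y_\bn\otimes b^{-1})$.

\begin{proposition}\label{prop:obstruction}
There is a constant $C$, depending only on $p$, $\rho$ and the word, with the following property. If $\bn=(-n_1,n_2,\ldots,n_r)$ with all $n_i\geq0$, and
\[
n_1\delta_1>n_2\delta_2+\cdots+n_r\delta_r+C,
\]
then $\nu(U_\bn)\leq pd-2$.
\end{proposition}

\begin{proof}
Let the labels be zero. Let $M'\subset M$ consist of the $z$ such that $a^{\mathbf m}z=P\iota$ for some $\mathbf m\geq0$ and $P\in\cR$. By Proposition \ref{prop:ann}, $\chi(z):=\chi(P)$ is well defined. By Proposition \ref{prop:fg}, the graded submodule $M'$ is finitely generated. Hence there is $C$ such that
\begin{equation}\label{eq:growth}
\deg_\zeta\rho\chi(z)\leq\sum_i m_i\delta_i+C\qquad(z\in M'_{\mathbf m}).
\end{equation}

The degrees in the $o$-summand of $M_\bn$ are even. So if $\nu(U_\bn)>pd-2$, then multiplying by a power of $H$ gives $z\in M_\bn$ of bidegree $(0,0)$ with non-zero $o$-component. Put $\mathbf m=(0,n_2,\ldots,n_r)$. By Lemma \ref{lem:psi}(1),(3),
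\[
a^{f\one}a_{1,0}^{n_1}z=\mu\,a^{\mathbf m+f\one}\iota\qquad\text{with }\mu\in\QQ^\times .
\]
Thus for each $j$, the class $a_{1,j}^{n_1}z$ lies in $M'_{\mathbf m}$ and has $\chi$-value $\mu\,\chi(a_{1,j})^{n_1}$. For the $j$ that attains $\delta_1$, this contradicts \eqref{eq:growth}.
\end{proof}

\subsection{Construction of local maps}

From now on the labels are zero unless stated otherwise. Let $V_D$ be the dual of the space of multilinear polynomials of degree $\leq D$ in $d$ variables. Let $\ev_S\in V_D$ be evaluation at the indicator vector of $S$.

Fix $1\leq j\leq p$ and take $f$ large. By Lemma \ref{lem:stable}, for each $S$ there is a unique $w_S\in\Hom^{\bd_j}(\I,G^f)$ with
\begin{equation}\label{eq:w}
\alpha_{S,0}\otimes w_S=\alpha_{S,j}\otimes u_f .
\end{equation}

\begin{proposition}\label{prop:poly}
There is $D(p)$, independent of $d$, such that for $D\geq D(p)$ every linear relation among the $\ev_S\in V_D$ also holds among the $w_S$.
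\end{proposition}

\begin{proof}
For $I\subset\{1,\ldots,d\}$, let $E_I$ be the flat tangle that is the identity on the bands of $I$ and has $p$ nested cups on every other band. We prove two claims.

\emph{Claim 1: $w_S\otimes E_I$ depends only on $S\cap I$.} Suppose $S\cap I=S'\cap I\neq\emptyset$. Use labels that agree at the two ends of each cup and are otherwise independent. Pulling the cups through gives an equivalence $F_S\otimes E_I\simeq F_{S'}\otimes E_I$. By Lemma \ref{lem:unique}, the morphisms from $E_I$ to this complex of bidegree $\bd_0$, or $\bd_j$, form a line. Moreover $\lambda_{S,j}=\lambda_{S',j}\neq0$ for these labels. So by \eqref{eq:lambda} the equivalence can be scaled to carry $\alpha_{S,i}\otimes E_I$ to $\alpha_{S',i}\otimes E_I$ for both $i=0$ and $i=j$.

Now set the labels to zero and stack \eqref{eq:w} on $E_I$. We have $G^f\otimes E_I\simeq E_I\otimes G_I^f$, where $G_I$ is the analogue of $G$ on the bands of $I$. The equivalence above, tensored with $G_I^f$, then shows that $w_S\otimes E_I$ and $w_{S'}\otimes E_I$ solve the same equation. Its solution is unique by Lemma \ref{lem:stable}.

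If $S\cap I=\emptyset$, then $F_S\otimes E_I\simeq E_I$. So $\alpha_{S,j}\otimes E_I=0$ by homological degree, and $w_S\otimes E_I=0$.

\emph{Claim 2: for a suitable $D(p)$, if $w\in\Hom^{\bd_j}(\I,G^f)$ and $w\otimes E_I=0$ whenever $|I|\leq D(p)$, then $w=0$.} We have $\Hom^\bullet(\I,G^f)=\cC^{\otimes d}$ with $\cC=\Hom^\bullet(\I,F_p^f)$. Stacking on nested cups maps $\cC$ to a complex equivalent to $A\{-1\}^{\otimes p}$. Taking the coefficient of $1$ gives a chain map $\cC\to R$ that is a unit on $\alpha_0^{\otimes f}$. So $\cC=R\oplus\bar\cC$, where $\bar\cC$ is the kernel, and $\cC^{\otimes d}=\bigoplus_I\bar\cC^{\otimes I}$. If $w\otimes E_I=0$, then the $I$-component of $w$ vanishes.

By Lemmas \ref{lem:powers} and \ref{lem:degree0}, the generators of a minimal model of $\bar\cC$ have homological degree $\geq0$, and those of degree $0$ have negative quantum degree. By Lemma \ref{lem:stable}, those of homological degree $\leq2p^2$ have quantum degree at most some $q_0\geq0$, independent of large $f$. In bidegree $\bd_j$, a product of generators and powers of $H$ has at most $2p^2$ factors of positive homological degree. It therefore has at most $2p^2q_0$ other generators as factors. So $D(p)=2p^2(q_0+1)$ works.

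Finally, for $|I|\leq D$ the indicator function of the condition $S\cap I=I'$ is a multilinear polynomial of degree $\leq D$. So $\sum c_S\ev_S=0$ implies $\sum c_Sw_S\otimes E_I=0$ by Claim 1. Claim 2 finishes the proof.
\end{proof}

We need a known fact on products of linear forms; compare \cite{Ber}.

\begin{lemma}\label{lem:span}
Let $g_1,\ldots,g_N$ lie in a finite dimensional vector space $V$, and suppose that every hyperplane misses at least $T$ of them. Then the products of $T$ of them with distinct indices span $\Sym^TV$.
\end{lemma}

\begin{proof}
Use induction on $N$. We may assume $V\neq0$, $T\geq1$ and $g_1\neq0$. The products containing $g_1$ span $g_1\Sym^{T-1}V$, and the others span $\Sym^T(V/\langle g_1\rangle)$.
\end{proof}

Call a morphism $z\colon\I\to Y$ of bidegree $(0,0)$ \emph{local} if $z\pi_{o'}$ is an equivalence for every $o'$ with $p$ upward strands in each band. Tensor products of the $\alpha_{S,0}$ are local by Proposition \ref{prop:hankel}.

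\begin{proposition}\label{prop:local}
Let $p\leq p_0$ and $D\geq D(p)$. Suppose that every non-zero multilinear polynomial of degree $\leq D$ is non-zero on at least $T\geq1$ members of the list $S_1,\ldots,S_N$. Let $*$ be a band. Then for all large $c$ and all $t\geq1$ there is a local morphism
\[
\I\to F_{\{*\}}^{-tT}\otimes Y^{p_0},\qquad\text{where }Y=F_{S_1}^{t'}\otimes\cdots\otimes F_{S_N}^{t'}\otimes G^c,\quad t'=2^{p_0}t.
\]
The lower bound on $c$ does not depend on $t$.
\end{proposition}

\begin{proof}
Write $F=F_{\{*\}}$ and $\alpha_j=\alpha_{\{*\},j}$, and abbreviate tensor powers by powers. Consider the word $\{*\},S_1,\ldots,S_N,\{1\},\ldots,\{d\}$, indexed from $0$, and the $\cR$-module $\bigoplus_{\bn\geq0}\Hom(\I,Y_\bn)$.

\emph{Step 1: relations among eigenmaps.} Fix $1\leq j\leq p$ and invert the $a_{i,0}$. By \eqref{eq:w} and Proposition \ref{prop:poly}, the fractions $a_{i,j}/a_{i,0}$ for $0\leq i\leq N$ satisfy all linear relations of the corresponding evaluations, modulo the annihilator of $\mathrm{id}_\I$. By Lemma \ref{lem:span}, $\ev_{\{*\}}^T$ is a combination of products of $T$ of the $\ev_{S_i}$ with distinct indices. Put $W=a_{1,0}\cdots a_{N,0}$. Clearing denominators gives $Z_j\in\cR$, linear in each of the slots $1,\ldots,N$, such that
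\[
a^{c\one}\bigl(a_{0,j}^TW-a_{0,0}^TZ_j\bigr)\,\mathrm{id}_\I=0
\]
for large $c$. Here we used Lemma \ref{lem:stable}, by which a class killed by some $a^{\mathbf m}$ is killed by some $a^{c\one}$. A difference of $t'$-th powers is a multiple of the difference itself. So with the same $c$ for all $t$, the local morphism $g=a^{c\one}W^{t'}\mathrm{id}_\I\colon\I\to Y$ satisfies
\begin{equation}\label{eq:rel}
\alpha_j^{t'T}\otimes g=\alpha_0^{t'T}\otimes z_j\qquad(1\leq j\leq p)
\end{equation}
for some $z_j\colon\I\to Y$.

\emph{Step 2: nilpotence.} Put $Q_0=\Cone(\alpha_0^{tT})$ and $Q_j=Q_{j-1}\otimes\Cone(\alpha_j^{t'T})$. Then $Q_p\simeq0$ by Corollary \ref{cor:koszul}(2).

By Lemma \ref{lem:commute}, the morphism $Q_0\otimes\alpha_0^{tT}$ vanishes on the subcomplex $F^{tT}$, so it factors through the projection of $Q_0$ to the shifted $\I$. It also vanishes after that projection. Hence $Q_0\otimes\alpha_0^{2tT}=0$. If tensoring with a power of $\alpha_0$ gives zero on two terms of an exact triangle, then the square of that power gives zero on the third. Therefore $Q_{j-1}\otimes\alpha_0^{2^jtT}=0$. By \eqref{eq:rel},
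\[
Q_{j-1}\otimes\alpha_j^{t'T}\otimes g=0\qquad(1\leq j\leq p).
\]
So $Q_{j-1}\otimes g$ factors through the boundary map from a shift of $Q_j\otimes Y$ to $Q_{j-1}\otimes Y$. Consequently $Q_j\otimes g^k=0$ implies $Q_{j-1}\otimes g^{k+1}=0$. Starting from $Q_p\simeq0$, we get $Q_0\otimes g^{p_0}=0$.

\emph{Step 3: lifting.} Consider the exact triangle
\[
F^{-tT}\otimes Y^{p_0}\to Y^{p_0}\to F^{-tT}\otimes Q_0\otimes Y^{p_0}.
\]
By Step 2, the second map kills $g^{p_0}$, so $g^{p_0}$ lifts along the first map. That map is induced by $\alpha_0^{tT}$, so the lift is local.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Choice of the bundles}

Put $\mathbf g(\xi)=(1,\xi,\ldots,\xi^{L-1})\in\QQ^L$. The following construction adapts the idea of \cite{BV} that sums of a few independent vectors look generic to polynomials of low degree.

\begin{lemma}\label{lem:sets}
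Let $D,L\geq1$. There are $d$, vectors $g^1,\ldots,g^d\in\QQ^L$ including all the standard basis vectors, and non-empty subsets $S_1,\ldots,S_N$ such that:
\begin{enumerate}
\item each $\sum_{a\in S_i}g^a$ is a linear combination of at most $D$ vectors $\mathbf g(\xi)$;
\item each non-zero multilinear polynomial of degree $\leq D$ is non-zero on at least $N/(2\cdot5^D)$ of the $S_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $2L$ blocks $B_i^\pm$ of $2m$ bands each, with $m$ large. Give the bands of $B_i^\pm$ plus or minus the $i$-th basis vector. Choose integers $\mu_1,\xi_1,\ldots,\mu_D,\xi_D$ and $r_1,\ldots,r_L$ independently and uniformly in $[1,2DL]$, and put $g=\sum\mu_k\mathbf g(\xi_k)$. Form $S$ by choosing uniformly $m+r_i+g_i$ elements of $B_i^+$ and $m+r_i$ elements of $B_i^-$. Then $\sum_{a\in S}g^a=g$. List the possible sets with multiplicities proportional to their probabilities. This gives (1).

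Let $P\neq0$ be multilinear of degree $\leq D$ in variables $t_a$. If a transposition $(a\,a')$ within a block changes $P$, the difference is $(t_a-t_{a'})P_1$, where $P_1\neq0$ has smaller degree and involves only the other variables. Repeat this. After removing $e\leq D$ disjoint pairs we reach $P_e\neq0$, symmetric in the remaining variables of each block.

On sets containing exactly one element of each pair, $P_e$ is therefore a non-zero polynomial of degree $\leq D$ in $g$ and $r$. It stays non-zero on substituting $g=\sum\mu_k\mathbf g(\xi_k)$. Indeed, the coefficient of $\mu_1\cdots\mu_k$ is the polarization of the part of degree $k$ in $g$, and the $\mathbf g(\xi)$ span $\QQ^L$. The result has degree $\leq DL$, so by the Schwartz--Zippel lemma it is non-zero for at least half of the choices of $(\mu,\xi,r)$.

Fix such a choice. The probability that $S$ contains the first element of each pair and not the second tends to $4^{-e}$ as $m\to\infty$, so it is at least $5^{-D}$ for large $m$. For each such $S$, the alternating sum of $P$ over the $2^e$ equally likely sets obtained by swapping within pairs is $P_e\neq0$. So $P$ is non-zero on one of them. This gives (2).
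\end{proof}

\subsection{The knots}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Let $D=\max_{i\leq p_0}D(i)$. Choose an even $J>8\,p_02^{p_0}5^DD$, and put $L=2J-1$. Take the data of Lemma \ref{lem:sets}, and put $T=\lceil N/(2\cdot5^D)\rceil$. Let $*$ be a band whose vector is the $(J/2)$-th basis vector. Put $\tau_0=\tau_{\{1\}}\cdots\tau_{\{d\}}$ and
\[
\gamma=\tau_{\{*\}}^{-tT}\bigl(\tau_{S_1}^{t'}\cdots\tau_{S_N}^{t'}\tau_0^c\bigr)^{p_0},\qquad t'=2^{p_0}t .
\]
By Proposition \ref{prop:local} we can fix $c$ so that, for all $t$ and in every color $i\leq p_0$, there is a local morphism from $\I$ to the complex of $\gamma$.

\emph{Choice of $t$.} Let $U(\gamma)$ be the framed upward tangle $\tr(b\,\gamma\tau_0\,b^{-1})$ in color $1$. Fix $p\geq L$. The $p$-parallel $U(\gamma)^p$ is a tangle $U_\bn$ in color $p$, for a word independent of $t$. Define $\rho(v_i^a)=g^a_i\zeta^{J-i}$ for $i\leq L$, and $\rho(v^a_i)=0$ for $i>L$. A Hankel determinant of size $j$ then becomes a rational multiple of $\zeta^{j(J-j)}$.

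For $\{*\}$, the determinant of size $J/2$ is non-zero, so $\delta_1\geq J^2/4$. For each $S_i$, Lemma \ref{lem:sets}(1) shows that the determinants of sizes $D<j\leq J$ vanish, so its $\delta$ is at most $DJ$. The remaining exponents do not depend on $t$. By the choice of $J$,
\[
T\,J^2/4>p_02^{p_0}N\cdot DJ .
\]
So by Proposition \ref{prop:obstruction} we can fix $t$ with
\begin{equation}\label{eq:loss}
\nu(U(\gamma)^p)\leq pd-2 .
\end{equation}

\emph{Construction of $K$.} Let $n=pd$, and let $\Lambda(\gamma)$ be the framed closure of $n$ stacked copies of $U(\gamma)$. If $\gamma$ is replaced by the trivial braid, the link $\Lambda(1)$ is the framed boundary of $d$ split copies of a boundary sum of $n$ positive Hopf bands. Attaching $nd+d-1$ one-handles turns this surface into the fiber surface of $K_0=\#^{nd}T_{2,3}$. We may assume that the handles miss the $n$ small balls where $\gamma$ is inserted. Let $K$ be the result of the same framed saddle moves on $\Lambda(\gamma)$.

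Thus $K$ is obtained from $K_0$ by inserting $n$ copies of $\gamma$. It is a knot, as $\gamma$ is pure. It is $0$-framed, as each twist involves equally many strands in both directions. Hence its $0$-framed $p$-parallel is related to $\Lambda(\gamma)^p$ by $p(nd+d-1)$ oriented saddles.

One saddle across each of the $nd$ bands lets all bands retract, turning $\Lambda(\gamma)$ into a $d$-component unlink. So $K$ bounds a connected surface in $B^4$ of Euler characteristic $1-2nd$, and $g_4(K)\leq nd$.

\emph{Small colors.} For $i\leq p_0$, inserting $n$ local morphisms gives a degree preserving map $\Phi(C(T_{K_0}^i))\to\Phi(C(T_K^i))$. It is an equivalence after inverting $H$. So $s_i(K)\geq s_i(K_0)=2ind$. By Theorem \ref{thm:1}, $g_4(K)=nd$ and $s_i(K)=2i\,g_4(K)$.

\emph{Color $p$.} By Lemma \ref{lem:nu} and \eqref{eq:loss}, $\nu(\Lambda(\gamma)^p)\leq pd+n(pd-2)$. Another $p-1$ saddles relate the $p$-parallel of $K$ to $K_{p,1}$. Therefore
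\begin{align*}
s_p(K)\leq s(K_{p,1})&\leq pd+n(pd-2)+p(nd+d-1)+(p-1)-1\\
&=2pnd-2 . \qedhere
\end{align*}
\end{proof}

\subsection{Independence}

Two patterns of the same winding number cobound an oriented surface in $S^1\times D^2\times[0,1]$. So their satellites are related by cobordisms of bounded genus; compare \cite{CH}. Since $s$ ignores orientation, Theorem \ref{thm:1} gives
\begin{equation}\label{eq:sat}
|s(P(K))-s_{|w|}(K)|\leq C_P
\end{equation}
for every pattern $P$ of winding number $w$, where $s_0=0$. Applied to iterated cables, this shows that $s_k(K_{l,1})-s_{kl}(K)$ is bounded in $K$.

\begin{proof}[Proof of Theorem \ref{thm:3}]
Suppose $\sum_{i=0}^mc_is_{p^i}=0$ with $c_m\neq0$. Evaluating on $K_{p^l,1}$ shows that the homomorphism $\sum c_is_{p^{i+l}}$ is bounded, hence zero, for every $l$. So each $s_{p^l}/p^l$ is a linear combination of the $s_{p^i}/p^i$ with $i\leq m$. Evaluating on the trefoil shows that the coefficients sum to $1$. For large $l$ this contradicts Theorem \ref{thm:2} with $p_0=p^m$.

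Thus the image of $(s,s_p,\ldots,s_{p^m})$ has finite index in $\ZZ^{m+1}$. The second statement follows from Theorem \ref{thm:1}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sat}]
For $|w|\leq1$ use \eqref{eq:sat}. For $|w|\geq2$, Theorem \ref{thm:3} gives a knot with $s=0$ and $s_{|w|}\neq0$. Apply \eqref{eq:sat} to its positive and negative multiples.
\end{proof}

Our bound $L$ grows too quickly with $p_0$ to separate nearby colors, and we have no control of the Alexander polynomials of the examples. So we leave two questions open.

\begin{question}
Is the whole family $s_1,s_2,s_3,\ldots$ linearly independent?
\end{question}

\begin{question}
Does Theorem \ref{thm:3} hold on topologically slice knots?
\end{question}

\end{document}
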